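\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\numberwithin{equation}{section}

\newcommand{\M}{\mathcal{M}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\slV}{\mathfrak{sl}(V)}

\title[Mapping class groups and K\"ahler groups]{Mapping class groups of non-orientable surfaces of genus at least five are not virtually K\"ahler or quasi-projective}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that no finite index subgroup of the mapping class group of a non-orientable surface of genus at least five is the fundamental group of a compact K\"ahler manifold or of a smooth quasi-projective variety. The main step is the infinitesimal rigidity of the homology representation on every finite index subgroup.
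\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g$ and let $\M(\Sigma_g)$ be its mapping class group. A group is \emph{K\"ahler} if it is the fundamental group of a compact K\"ahler manifold, and \emph{quasi-projective} if it is the fundamental group of a smooth complex quasi-projective variety. Moduli spaces of curves with level structure show that $\M(\Sigma_g)$ has quasi-projective subgroups of finite index. Whether mapping class groups are K\"ahler is a well-known question (see Farb~\cite{Farb}). Veliche~\cite{Veliche} answered it negatively in genus two, and Daskalopoulos-Mese~\cite{DM} proved a holomorphic rigidity theorem for homomorphisms from K\"ahler groups to $\M(\Sigma_g)$.

Let $N_g$ be the connected sum of $g$ real projective planes, and let $N_{g,n}^s$ be obtained from $N_g$ by removing $n$ open disks and $s$ points. Its mapping class group $\M(N_{g,n}^s)$ consists of the isotopy classes of diffeomorphisms which are the identity on the boundary. This group acts on $V=H_1(N_g;\R)\cong\R^{g-1}$. By theorems of Simpson~\cite{Simpson} and Mochizuki~\cite{Mochizuki}, a K\"ahler or quasi-projective group has no rigid Zariski dense representation in $SL_m(\R)$ for $m\geq 3$, so it is natural to ask whether the action on $V$ is rigid. Low-dimensional representations of the \emph{whole} mapping class group were studied by Franks-Handel~\cite{FH} and Korkmaz~\cite{Korkmaz2} for orientable surfaces, and by Szepietowski~\cite{Szepietowski2} for non-orientable ones. Their arguments use the braid relation between Dehn twists, which is not available in a finite index subgroup. The first cohomology of finite index subgroups is difficult to control; for trivial coefficients this is a problem of Ivanov~\cite{Ivanov}.

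In this paper, we answer the K\"ahler question for non-orientable surfaces of genus $g\geq 5$: no finite index subgroup $\Gamma$ of $\M(N_{g,n}^s)$ is K\"ahler, and, in contrast with the orientable case, none is quasi-projective (Theorem~\ref{main-thm}). We deduce this from the vanishing of $H^1(\Gamma;\slV)$ for every such $\Gamma$ (Proposition~\ref{vanishing}). The statement on quasi-projectivity fails for $N_3$. Our proof does not cover genus four, and it says nothing about orientable surfaces.

The paper is arranged as follows. Section~\ref{prelim} fixes a model of $N_g$ and collects the facts on Dehn twists, crosscap pushing maps and rigid representations that we use. In Section~\ref{section-rigid}, we state Proposition~\ref{vanishing} and describe the deformations of the homology representation. In Section~\ref{section-main}, we state and prove the main theorem. Section~\ref{section-proof} contains the proof of Proposition~\ref{vanishing}.

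\section{Preliminaries}\label{prelim}

We assume $g\geq 5$ unless otherwise stated. A \emph{curve} is an unoriented simple closed curve, usually considered up to isotopy.

\subsection{A model of $N_g$ and the homology representation}\label{model}

Take points $x_1,\dots,x_g$ in this order on the equator of $S^2$. We regard $N_g$ as the real blowup of $S^2$ at these points, so that $x_i$ is replaced by a one-sided curve $\mu_i$. A \emph{circle} is a smooth simple closed curve on $S^2$, and we identify it with its strict transform on $N_g$. It is two-sided if and only if it passes through an even number of the $x_i$. Two circles which meet only at points $x_i$, and do so transversely, are disjoint on $N_g$.

Let $e_i\in V=H_1(N_g;\R)$ be half the class of a small counterclockwise circle around $x_i$. Then $V$ is generated by $e_1,\dots,e_g$ with the single relation $e_1+\dots+e_g=0$. For a curve $c$ we denote by $v_c\in V$ its homology class. If $c$ is two-sided, we denote by $\phi_c\in V^*$ the algebraic intersection number with $c$. Both are defined up to sign, and $v_{\mu_i}=e_i$. We write $\rho$ for the action of a mapping class group on $V$. The Dehn twist $t_c$ satisfies
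\[
\rho(t_c)=1\pm v_c\otimes\phi_c,\qquad \phi_c(v_c)=0 .
\]

We use the following circles.
\begin{itemize}
\item Given an arc from $x_i$ to $x_j$ which misses the other points, a \emph{thin circle} along it is the boundary of a thin disk containing the arc, with $x_i$ and $x_j$ on the boundary. Its class is $e_i+e_j$. Its functional takes the values $1$ and $-1$ on $e_i$ and $e_j$, and $0$ on the other $e_k$.
\item $\alpha_i$ $(1\leq i\leq g-1)$ is the thin circle along the equator from $x_i$ to $x_{i+1}$.
\item $\beta$ (resp.\ $\gamma$) runs along the equator through $x_1,\dots,x_4$ (resp.\ $x_1,x_2,x_3$) and returns through the northern hemisphere.
\item $\mu_0$ passes through $x_2$, encloses only $x_1$ and is symmetric about the equator. Its class is $2e_1+e_2$.
\end{itemize}
On $N_g$, consecutive $\alpha_i$ meet once, and the other pairs of them are disjoint. The curve $\beta$ meets $\alpha_4$ once and misses the other $\alpha_j$. The one-sided curve $\gamma$ misses $\alpha_j$ for $j\neq 3$. Put $a_i=t_{\alpha_i}$ and $b=t_\beta$. Let $R$ be the lift of the reflection in the equator. It preserves each $\alpha_i$ and each of $\mu_0,\mu_1,\dots,\mu_g$.

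If a two-sided circle $c$ passes through $x_i$, then $t_c^{\pm1}(\mu_i)$ are the two resolutions of $c\cup\mu_i$, that is, the two circles obtained by moving $c$ off $x_i$. In particular,
\begin{equation}\label{resolutions}
\{a_1^{\pm1}(\mu_1)\}=\{\mu_0,\mu_2\},\qquad
\mu_i\in\{a_i^{\pm1}(\mu_{i+1})\},\qquad
\gamma\in\{b^{\pm1}(\mu_4)\}.
\end{equation}

A curve on $N_g$ is \emph{regular} if its complement is connected and non-orientable. By the classification of surfaces, the regular two-sided curves form the $\M(N_g)$-orbit of $\alpha_1$, and the regular one-sided curves form the orbit of $\mu_g$.

Cutting $N_g$ along $\alpha_1$ gives an annulus blown up at $x_3,\dots,x_g$. Fix one boundary component of this annulus. For $J\subset\{3,\dots,g\}$, let $c_J$ denote any core curve of the annulus such that the points between it and this boundary component are the $x_j$ with $j\in J$. Then $c_J$ is regular, and
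\begin{equation}\label{cJ}
\phi_{c_J}=\phi_{\alpha_1},\qquad
v_{c_J}=\sum_{j\in J}e_j-\sum_{j\in\{3,\dots,g\}- J}e_j .
\end{equation}
Indeed, $v_{c_\emptyset}=-(e_3+\dots+e_g)$, and crossing $x_j$ adds $\pm2e_j$. All these signs are positive, because $e_3,\dots,e_g$ are independent and the other boundary component has class $\pm v_{c_\emptyset}$. The classes $v_{c_J}$ span $\ker\phi_{\alpha_1}=\langle e_3,\dots,e_g\rangle$.

\subsection{Crosscap pushing maps and generators for $\M(N_g)$}

Blowing down $\mu_i$ gives a surface $N_{g-1}$ with the marked point $x_i$. Pushing $x_i$ along a loop and blowing up again defines a homomorphism $\pi_1(N_{g-1},x_i)\to\M(N_g)$, the \emph{crosscap pushing map} (see \cite{Korkmaz1,Szepietowski1}). We denote its image by $P_i$. Elements of $P_i$ preserve $\mu_i$.

If a two-sided curve $c$ meets $\mu_i$ once, the push along the image of $c$ is Lickorish's crosscap slide $Y_{\mu_i,c}$~\cite{Lickorish}. It is supported near $\mu_i\cup c$, reverses the orientation of $\mu_i$, preserves $c$ and conjugates $t_c$ to $t_c^{-1}$. Hence it interchanges $t_c(\mu_i)$ and $t_c^{-1}(\mu_i)$. In particular, $y=Y_{\mu_1,\alpha_1}$ interchanges $\mu_0$ and $\mu_2$. The standard generators of $\pi_1(N_{g-1},x_i)$ show that $P_i$ is generated by the maps $Y_{\mu_i,c}$ with $c$ a thin circle.

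\begin{thm}[see \cite{Stukow}]\label{generators}
For $g\geq4$, each of $\M(N_g)$ and $\M(N_{g,1})$ is generated by $a_1,\dots,a_{g-1}$, $b$ and $y$.
\end{thm}

The next relation is a form of the expression of $R$ as a product of crosscap slides in \cite{AMPY}. We include a proof.

\begin{lem}\label{reflection}
The element $y$ lies in the subgroup of $\M(N_g)$ generated by $R$ and $P_3,\dots,P_g$.
\end{lem}

\begin{proof}
Blow down $\mu_3,\dots,\mu_g$. Both $y$ and $R$ are lifts of diffeomorphisms of the resulting Klein bottle $N_2$ which fix $x_3,\dots,x_g$. The group $H_1(N_2;\Z)$ is generated by the class of $\mu_1$ and the class of $\alpha_1$, and the latter has order two. So both diffeomorphisms act on it as $-1$. The group $\M(N_2)=\{1,a_1,y,a_1y\}$ (see \cite{Lickorish}) acts faithfully on $H_1(N_2;\Z)$. Hence $yR$ is isotopic to the identity on $N_2$.

By the Birman exact sequence~\cite{Birman}, $yR$ comes from a pure braid on $N_2$ based at $x_3,\dots,x_g$. The pure braid group is generated by braids in which only one point moves, and a braid which moves only $x_k$ gives an element of $P_k$.
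\end{proof}

By making the track of an isotopy transverse to finitely many points, we get the following standard fact.

\begin{lem}\label{crossing}
Let $c$ and $c'$ be isotopic curves on a closed surface which avoid a finite set $Q$. Then they are related by isotopies avoiding $Q$ and finitely many moves across a point of $Q$. In such a move, two-sided curves are the boundary components of an annulus, and one-sided curves are cores of a M\"obius band, where the annulus or band contains exactly one point of $Q$.
\end{lem}

\subsection{Rigid representations of K\"ahler and quasi-projective groups}

A homomorphism from a finitely generated group to a Lie group $G$ is \emph{locally rigid} if its conjugacy class is open in the space of homomorphisms to $G$. By Weil's theorem~\cite{Weil}, this holds if the first cohomology with coefficients in the Lie algebra of $G$ vanishes.

\begin{thm}\label{hodge}\leavevmode
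\begin{enumerate}
\item \textup{(Simpson \cite[Lemma~4.5]{Simpson})} Let $X$ be a compact K\"ahler manifold. A locally rigid homomorphism $\pi_1(X)\to SL_m(\C)$ with Zariski dense image is the monodromy of a polarized complex variation of Hodge structure.
\item \textup{(Mochizuki \cite[Chapter~10]{Mochizuki})} Let $X$ be a smooth quasi-projective variety. Every homomorphism $\pi_1(X)\to GL_m(\C)$ can be deformed continuously to the monodromy of a polarized complex variation of Hodge structure.
\end{enumerate}
\end{thm}

The only property of such a monodromy that we need is that it preserves a non-degenerate, possibly indefinite, Hermitian form.

\section{Rigidity of the homology representation}\label{section-rigid}

We call a subgroup of $\M(N_{g,n}^s)$ \emph{full} if it contains a non-zero power of every Dehn twist. Every finite index subgroup is full. Through $\rho$, any subgroup acts by conjugation on the space $\slV$ of traceless endomorphisms of $V$. The following proposition is proved in Section~\ref{section-proof}.

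\begin{prop}\label{vanishing}
Let $g\geq5$ and $n,s\geq0$. For every full subgroup $\Gamma$ of $\M(N_{g,n}^s)$, we have $H^1(\Gamma;\slV)=0$.
\end{prop}

Put $V_\C=V\otimes\C$.

\begin{lem}\label{dense}
If $\Gamma$ is full, the Zariski closure of $\rho(\Gamma)$ contains $SL(V_\C)$.
\end{lem}

\begin{proof}
The Lie algebra of the closure contains $v_c\otimes\phi_c$ for every two-sided curve $c$. By \eqref{cJ}, it contains $v\otimes\phi_{\alpha_1}$ for all $v\in\ker\phi_{\alpha_1}$. The same holds for any thin circle in place of $\alpha_1$. The functionals of thin circles from $x_1,\dots,x_{g-1}$ to $x_g$ are dual to the basis $e_1,\dots,e_{g-1}$. Thus the Lie algebra contains all off-diagonal elementary matrices.
\end{proof}

\begin{lem}\label{component}
Let $\Gamma$ be a finitely generated full subgroup. Every homomorphism in the connected component of $\rho$ in $\mathrm{Hom}(\Gamma,GL(V_\C))$ is conjugate to $\chi\cdot\rho$ for some character $\chi:\Gamma\to\C^*$.
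\end{lem}

\begin{proof}
Consider the conjugacy class of the projectivization of $\rho$ in the space $\mathrm{Hom}(\Gamma,PGL(V_\C))$. It is open by Proposition~\ref{vanishing} and Weil's theorem. It is closed because the image is Zariski dense~\cite{Richardson}. So its preimage in $\mathrm{Hom}(\Gamma,GL(V_\C))$ is open and closed. This preimage consists of the conjugates of the representations $\chi\cdot\rho$.
\end{proof}

\section{K\"ahler groups, quasi-projective groups and $\M(N_{g,n}^s)$}\label{section-main}

We can now state our main theorem.

\begin{thm}\label{main-thm}
Let $g\geq5$ and $n,s\geq0$. Let $\Gamma$ be a finite index subgroup of $\M(N_{g,n}^s)$, or more generally a subgroup which contains a non-zero power of every Dehn twist. Then $\Gamma$ is neither K\"ahler nor quasi-projective.
\end{thm}

\begin{proof}
Suppose that $\Gamma$ is K\"ahler or quasi-projective. Both properties, as well as fullness, pass to finite index subgroups. Since $\det\rho=\pm1$, we may assume that $\rho(\Gamma)\subset SL(V)$.

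We claim that $\chi\cdot\rho$ preserves a non-degenerate Hermitian form $h$ on $V_\C$ for some character $\chi$. In the K\"ahler case, $\rho:\Gamma\to SL(V_\C)$ is Zariski dense by Lemma~\ref{dense} and locally rigid by Proposition~\ref{vanishing}, so Theorem~\ref{hodge}(1) applies. In the quasi-projective case, the claim follows from Theorem~\ref{hodge}(2) and Lemma~\ref{component}.

The character $\chi$ is trivial on $[\Gamma,\Gamma]$. Hence $\rho([\Gamma,\Gamma])$ preserves the real and imaginary parts of $h|_{V\times V}$, and at least one of these bilinear forms is non-zero. Since $SL(V_\C)$ is perfect, $\rho([\Gamma,\Gamma])$ is Zariski dense in it. So $SL(V_\C)$ preserves a non-zero bilinear form. This is impossible, because $\dim V\geq3$.
\end{proof}

\begin{rem}
Theorem~\ref{main-thm} applies to the twist subgroup and to all level $d$ mapping class groups. Also, $\M(N_g)$ is the orbifold fundamental group of the moduli space of smooth real algebraic curves of genus $g-1$ without real points. Hence, for $g\geq 5$, no finite manifold cover of this moduli space is homotopy equivalent to a smooth complex quasi-projective variety. On the other hand, $\M(N_3)\cong GL_2(\Z)$~\cite{BC} has a free subgroup of finite index, and finitely generated free groups are quasi-projective.
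\end{rem}

\section{Proof of Proposition~\ref{vanishing} and lemmas for the proof}\label{section-proof}

A cocycle defines a first order deformation of $\rho$. We show that it deforms the line $\R v_c$ and the hyperplane $\ker\phi_c$ for each regular two-sided curve $c$, and then the line $\R v_\mu$ for each regular one-sided curve $\mu$. Relations among crosscap pushing maps then force all these lines to move by a single projective transformation. The passage from transvections to projective geometry is a classical device in the study of linear groups (see \cite{OMeara}).

\subsection{Subspaces over the dual numbers}

Put $A=\R[\ep]/(\ep^2)$ and $\widetilde V=V\otimes A$. A \emph{lift} of a subspace $W\subset V$ is a direct summand of $\widetilde V$ whose reduction modulo $\ep$ is $W$. We use the following facts without further comment.
\begin{itemize}
\item The sum of lifts of independent lines is a lift of their sum.
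\item The intersection of lifts of independent hyperplanes is a lift of their intersection.
\item If one lift of $W$ contains another, they are equal.
\end{itemize}

\begin{lem}\label{frame}
Let $p_i$ be a lift of $\R e_i$ for $1\leq i\leq g$. There is a unique $X\in\slV$ such that $p_i=(1+\ep X)Ae_i$ for all $i$.
\end{lem}

\begin{proof}
We have $\widetilde V=p_1\oplus\dots\oplus p_{g-1}$. So there are elements $\tilde e_i\in p_i$ which reduce to $e_i$ and satisfy $\sum\tilde e_i=0$. They are unique up to a common factor in $1+\ep\R$. The map $e_i\mapsto\tilde e_i$ has the form $1+\ep X$, and exactly one choice of the factor makes $X$ traceless.
\end{proof}

Two regular two-sided curves $c$ and $d$ are \emph{parallel} if $\R v_c=\R v_d$ and $\R\phi_c=\R\phi_d$.

\begin{defn}\label{def-system}
An \emph{incidence system} $\F$ assigns to each regular two-sided curve $c$ on $N_g$ a lift $\ell_c$ of $\R v_c$ and a lift $H_c$ of $\ker\phi_c$, in such a way that
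\begin{equation}\label{incidence}
\ell_d\subset H_c\quad\text{whenever $c$ and $d$ are disjoint and not parallel.}
\end{equation}
\end{defn}

For $f\in\M(N_g)$, the assignment $c\mapsto(\rho(f)^{-1}\ell_{f(c)},\rho(f)^{-1}H_{f(c)})$ is again an incidence system, denoted by $\F^f$. This is a right action. It allows us to put a configuration of curves in standard position when we prove a statement about all incidence systems.

\subsection{The incidence system of a cocycle}

Let $\Gamma$ be a full subgroup of $\M(N_{g,n}^s)$ and let $z:\Gamma\to\slV$ be a cocycle. Then $\tilde\rho(f)=(1+\ep z(f))\rho(f)$ defines an action of $\Gamma$ on $\widetilde V$.

\begin{lem}\label{system}
There is an incidence system such that $\tilde\rho(f)H_c=H_{f(c)}$ for all $f\in\Gamma$ and all $c$.
\end{lem}

\begin{proof}
We first work with curves on $N_{g,n}^s$ which are regular and two-sided on $N_g$. Let $c$ be such a curve and let $T\in\Gamma$ be a non-zero power of $t_c$. Write $v=v_c$, $\phi=\phi_c$ and
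\[
\tilde\rho(T)=1+k\,v\otimes\phi+\ep Z,\qquad k\neq0 .
\]
Choose the model of $N_g$ so that $c=\alpha_1$. Let $D$ be a set of thin circles disjoint from $c$, one for each pair of points among $x_3,\dots,x_g$. We move them off the removed disks and points. Since $g-2\geq3$, the classes $v_d$ $(d\in D)$ span $\ker\phi$, and none of them lies in $\R v$.

For $d\in D$, the element $T$ commutes with a power of $t_d$ in $\Gamma$, whose image we write as $1+l\,v_d\otimes\phi_d+\ep Z'$ with $l\neq 0$. The coefficient of $\ep$ in the commutation relation gives
\[
l[Z,v_d\otimes\phi_d]+k[v\otimes\phi,Z']=0.
\]
The second term maps $\ker\phi$ into $\R v$. Therefore
\[
\phi_d(x)Zv_d\equiv\phi_d(Zx)v_d\pmod{\R v}\qquad\text{for }x\in\ker\phi .
\]
Since $\phi_d$ is non-zero on $\ker\phi$ and $v_d\notin\R v$, there is $\lambda_d\in\R$ such that $Zv_d\equiv\lambda_dv_d$ modulo $\R v$, and $\phi_d(Zx)=\lambda_d\phi_d(x)$ on $\ker\phi$. If $d$ and $d'$ share exactly one of the points $x_j$, then $\phi_d(v_{d'})\neq0$, and taking $x=v_{d'}$ gives $\lambda_d=\lambda_{d'}$. So all $\lambda_d$ have a common value $\lambda$, and $Z-\lambda$ maps $\ker\phi$ into $\R v$. Hence $Z-\lambda=k(w\otimes\phi+v\otimes\psi)$ for some $w\in V$ and $\psi\in V^*$. Thus
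\begin{equation}\label{rankone}
\tilde\rho(T)=(1+\ep\lambda)+k\,\tilde v_c\otimes\tilde\phi_c,\qquad
\tilde v_c=v+\ep w,\quad\tilde\phi_c=\phi+\ep\psi .
\end{equation}

Put $\ell_c=A\tilde v_c$ and $H_c=\ker\tilde\phi_c$. The number $\lambda$ is determined by $Z$, so these modules depend only on $T$. A non-zero power of \eqref{rankone} is the sum of a scalar and a unit multiple of $\tilde v_c\otimes\tilde\phi_c$, so they depend only on $c$. Conjugating $T$ by $f\in\Gamma$ gives $\tilde\rho(f)H_c=H_{f(c)}$.

Let $c$ and $d$ be disjoint. Then $\tilde\phi_c(\tilde v_d)=\ep r$ and $\tilde\phi_d(\tilde v_c)=\ep r'$ for some $r,r'\in\R$. Since $\tilde v_c\otimes\tilde\phi_c$ commutes with $\tilde v_d\otimes\tilde\phi_d$, we have $r\,v_c\otimes\phi_d=r'\,v_d\otimes\phi_c$. If $c$ and $d$ are not parallel, then $r=0$. This proves \eqref{incidence}.

It remains to show that $\ell_c$ and $H_c$ depend only on the isotopy class of $c$ on $N_g$. By Lemma~\ref{crossing}, it suffices to compare curves $c$ and $c'$ which bound an annulus in $N_g$. Take $c=\alpha_1$, and choose the curves of $D$ and a curve $c_{\{3\}}$ outside this annulus. None of them is parallel to $c$. By \eqref{incidence}, both $H_c$ and $H_{c'}$ contain $\ell_d$ for $d\in D$, so $H_c=H_{c'}$. Likewise, both $\ell_c$ and $\ell_{c'}$ lie in $H_d$ for $d\in D\cup\{c_{\{3\}}\}$. The common kernel of these $\phi_d$ is $\R v_c$, so $\ell_c=\ell_{c'}$.
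\end{proof}

\subsection{Lines attached to one-sided curves}

In this subsection and the next, $\F$ is an arbitrary incidence system.

\begin{lem}\label{torus}
Let $c_1$ and $c_2$ be two-sided curves which meet transversely in one point, and let $c$ be a non-separating curve in a regular neighborhood $T$ of $c_1\cup c_2$. Then $H_{c_1}\cap H_{c_2}\subset H_c$.
\end{lem}

\begin{proof}
The surface $T$ is a one-holed torus, and its complement is a disk blown up at $g-2\geq3$ points. In particular, $c_1$, $c_2$ and $c$ are regular. We have $V=H_1(T;\R)\oplus W$, where $W=\ker\phi_{c_1}\cap\ker\phi_{c_2}$ is the image of the homology of the complement. Thin circles $d$ in this disk are regular, and their classes span $W$. Choose some of them whose classes form a basis. By \eqref{incidence}, the sum of their lines $\ell_d$ lies in each of $H_{c_1}$, $H_{c_2}$ and $H_c$. This sum is a lift of $W$, so it equals $H_{c_1}\cap H_{c_2}$.
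\end{proof}

\begin{lem}\label{slide}
Let $c$ and $c'$ bound a subsurface diffeomorphic to $N_{1,2}$ whose complement is connected and non-orientable. Then $H_c=H_{c'}$.
\end{lem}

\begin{proof}
We may assume $c=c_\emptyset$ and $c'=c_{\{3\}}$. The complement of the subsurface contains curves $c_{\{3,j\}}$ for $4\leq j\leq g$, and a thin circle through $x_4$ and $x_5$. By \eqref{cJ} and $g\geq5$, none of these is parallel to $c$ or $c'$. Their classes are $v_{c'}+2e_j$ $(4\leq j\leq g)$ and $e_4+e_5$. The span of these classes contains $e_4$, hence $v_{c'}$, hence $e_3,\dots,e_g$. So it is $\ker\phi_c$, and the lemma follows from \eqref{incidence}.
\end{proof}

Let $\mu$ be a regular one-sided curve. We say that a regular two-sided curve $c$ is \emph{compatible} with $\mu$ if it is disjoint from $\mu$, and either $N_g-(\mu\cup c)$ is non-orientable or $g=5$. Put
\[
p_\mu=\bigcap_{c\text{ compatible with }\mu}H_c .
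\]

\begin{lem}\label{points}
The module $p_\mu$ is a lift of $\R v_\mu$.
\end{lem}

\begin{proof}
We may assume $\mu=\mu_g$. Let $S$ be the stabilizer of $\mu_g$ in $\M(N_g)$. By Theorem~\ref{generators} for $N_{g-1,1}$, the group $S$ is generated by $a_1,\dots,a_{g-2}$, $b$, $y$ and $R$. By the classification of surfaces, each curve compatible with $\mu_g$ is in the $S$-orbit of $\alpha_1$ or of $\beta$. The second orbit is needed only when $g=5$.

For $h\in S$, put $p(h)=\bigcap_{j=1}^{g-2}H_{h(\alpha_j)}$. This is a lift of $\R e_g$ which contains $p_\mu$. We prove the following for every incidence system:
\begin{enumerate}
\item[(a)] $p(1)\subset H_\beta$;
\item[(b)] $p(1)\subset H_{f(\alpha_j)}$ for each of the above generators $f$ and each $j\leq g-2$.
\end{enumerate}
Applying (b) to $\F^h$ gives $p(hf)=p(h)$, so $p(h)$ is independent of $h$. Applying (a) to $\F^h$ then gives $p(1)\subset H_{h(\beta)}$. Thus (a) and (b) imply $p_\mu=p(1)$.

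\textbf{Proof of (a).} Join $\alpha_1$ to $\mu_g$ by an arc in the southern hemisphere which misses $\alpha_3$ and $\beta$. Sliding a copy of $\alpha_1$ over $\mu_g$ along this arc gives a curve $c'$, disjoint from $\alpha_1$, $\alpha_3$ and $\beta$, with $v_{c'}=v_{\alpha_1}\pm2e_g$. By Lemma~\ref{slide}, $H_{c'}=H_{\alpha_1}$. Together with \eqref{incidence}, this shows that $\ell_{\alpha_1}$ and $\ell_{c'}$ lie in $H_{\alpha_1}\cap H_{\alpha_3}\cap H_\beta$.

The functional $\phi_\beta$ vanishes on $e_1+e_2$, $e_3+e_4$ and $e_5,\dots,e_g$. So $\phi_\beta=\phi_{\alpha_1}+\phi_{\alpha_3}$ for suitable choices of signs. Take lifts $\tilde\phi_\beta,\tilde\phi_{\alpha_1},\tilde\phi_{\alpha_3}$ of these functionals whose kernels are $H_\beta,H_{\alpha_1},H_{\alpha_3}$. Then
\[
\tilde\phi_\beta-\tilde\phi_{\alpha_1}-\tilde\phi_{\alpha_3}=\ep\eta
\]
for some $\eta\in V^*$. Evaluating on $\ell_{\alpha_1}$ and $\ell_{c'}$ gives $\eta(v_{\alpha_1})=\eta(v_{c'})=0$, so $\eta(e_g)=0$. Hence $\ep\eta$ vanishes on $p(1)$. So do $\tilde\phi_{\alpha_1}$ and $\tilde\phi_{\alpha_3}$, and (a) follows.

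\textbf{Proof of (b).} For $f=R$ there is nothing to prove. For $f=a_i$ or $b$, either $f(\alpha_j)=\alpha_j$, or the twisting curve meets $\alpha_j$ once. In the second case we use Lemma~\ref{torus}, together with (a) when $f=b$.

Let $f=y$. We have $y(\alpha_1)=\alpha_1$. For $j\geq2$, the curves $\alpha_j$ and $y(\alpha_j)$ are isotopic after blowing down $\mu_1$, and there they have connected non-orientable complements. By Lemmas~\ref{crossing} and~\ref{slide}, $H_{y(\alpha_j)}=H_{\alpha_j}$.
\end{proof}

\subsection{A midpoint relation}

\begin{lem}\label{klein}
Let $K\subset N_g$ be a one-holed Klein bottle with non-orientable complement. Then the lines $p_\mu$ of all one-sided curves $\mu\subset K$ lie in one lift of the plane $H_1(K;\R)\subset V$.
\end{lem}

\begin{proof}
We may assume that $K$ is a neighborhood of $\mu_1\cup\alpha_1$. Each such $\mu$ is regular and compatible with $\alpha_3,\dots,\alpha_{g-1}$. The intersection $H_{\alpha_3}\cap\dots\cap H_{\alpha_{g-1}}$ is a lift of $\langle e_1,e_2\rangle$.
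\end{proof}

\begin{lem}\label{projection}
Let $k\geq3$ and $f\in P_k$. Then $p_{f(\mu_i)}+p_{\mu_k}=p_{\mu_i}+p_{\mu_k}$ for $0\leq i\leq g$.
\end{lem}

\begin{proof}
This is clear for $i=k$. Otherwise, $\mu_i$ and $f(\mu_i)$ are isotopic after blowing down $\mu_k$. By Lemma~\ref{crossing}, it suffices to compare two curves $\mu$ and $\mu'$ in this isotopy class which are cores of a M\"obius band containing $x_k$. The blowup of this band is a one-holed Klein bottle with non-orientable complement. Both $(v_\mu,e_k)$ and $(v_{\mu'},e_k)$ are bases of its homology. So $p_\mu+p_{\mu_k}$ and $p_{\mu'}+p_{\mu_k}$ are both equal to the lift in Lemma~\ref{klein}.
\end{proof}

The module $\Pi=p_{\mu_3}+\dots+p_{\mu_g}$ is a lift of $\ker\phi_{\alpha_1}$. Choose a functional $\theta:\widetilde V\to A$ with kernel $\Pi$. For $i=0,1,2$, let $q_i$ be the element of $p_{\mu_i}$ with $\theta(q_i)=1$.

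\begin{lem}\label{midpoint}
We have $q_0+q_2=2q_1$.
\end{lem}

\begin{proof}
By Lemma~\ref{klein}, $q_1=\tau q_0+(1-\tau)q_2$ for a unique $\tau=\tau(\F)\in A$. This element does not depend on the choice of $\theta$. Note that $\tau(\F^f)$ is computed from the lines $p_{f(\mu_0)},\dots,p_{f(\mu_g)}$ in the same way. The set
\[
G_0=\{f\in\M(N_g)\mid\tau(\F^f)=\tau(\F)\text{ for every incidence system }\F\}
\]
is a subgroup. It contains $R$, because $R$ preserves each of $\mu_0,\dots,\mu_g$.

Let $f\in P_k$ with $k\geq3$. By Lemma~\ref{projection}, replacing each $\mu_i$ by $f(\mu_i)$ does not change $\Pi$, and changes $q_0,q_1,q_2$ only by elements of $p_{\mu_k}\subset\Pi$. Since $e_1,e_2,e_k$ are independent, $q_0$ and $q_2$ remain independent modulo $p_{\mu_k}$. Hence $\tau$ does not change, and $P_k\subset G_0$.

By Lemma~\ref{reflection}, we get $y\in G_0$. On the other hand, $y$ interchanges $\mu_0$ and $\mu_2$ and preserves the other $\mu_i$, so $\tau(\F^y)=1-\tau(\F)$. Therefore $\tau=1/2$.
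\end{proof}

\subsection{Proof of Proposition~\ref{vanishing}}

For an incidence system $\F$, let $X(\F)\in\slV$ be the element given by Lemma~\ref{frame} for $p_{\mu_1},\dots,p_{\mu_g}$.

\begin{lem}\label{standard}
For every incidence system $\F$ and every regular one-sided curve $\mu$, we have $p_\mu=(1+\ep X(\F))Av_\mu$.
\end{lem}

\begin{proof}
Let $U$ be the set of regular one-sided curves for which the equality holds for every $\F$. Let $G$ be the set of $f\in\M(N_g)$ such that $f(\mu_1),\dots,f(\mu_g)\in U$. By the uniqueness in Lemma~\ref{frame}, $f\in G$ if and only if
\[
X(\F^f)=\rho(f)^{-1}X(\F)\rho(f)\qquad\text{for every }\F .
\]
It follows that $G$ is a subgroup and that $G$ preserves $U$. It suffices to show that $G$ contains the generators in Theorem~\ref{generators}. To check that a curve belongs to $U$, we may apply $1-\ep X(\F)$ to $\F$ and assume that $p_{\mu_i}=Ae_i$ for $1\leq i\leq g$.

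\textbf{The generators $a_i$ and $y$.} Under this assumption, take $\theta=\phi_{\alpha_1}$ with $\theta(e_1)=1$. Then $q_1=e_1$ and $q_2=-e_2$, so $q_0=2e_1+e_2$ by Lemma~\ref{midpoint}. Hence $\mu_0\in U$. Both $y$ and one of $a_1^{\pm1}$ map $\{\mu_1,\mu_2\}$ to $\{\mu_0,\mu_1\}$ and preserve $\mu_3,\dots,\mu_g$. Thus $y,a_1\in G$.

The group $G$ also contains the lifts of all diffeomorphisms of $S^2$ which permute $x_1,\dots,x_g$. Conjugating by these, we see that $G$ contains every $a_i$ and every $Y_{\mu_i,c}$ with $c$ a thin circle. In particular, $P_i\subset G$ for all $i$.

\textbf{The generator $b$.} Under the same assumption, $H_{\alpha_j}$ contains $Ae_k$ for all $k\neq j,j+1$, so $H_{\alpha_j}=(\ker\phi_{\alpha_j})\otimes A$. The regular curve $\gamma$ is compatible with the $g-2$ curves $\alpha_j$, $j\neq3$. Their functionals are independent, so $p_\gamma=Av_\gamma$. Hence $\gamma\in U$.

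By \eqref{resolutions}, $\gamma$ is one of the two curves $b^{\pm1}(\mu_4)$. These are interchanged by $Y_{\mu_4,\beta}\in P_4\subset G$, so $b(\mu_4)\in U$. For $i\leq3$, the twist $a_i$ commutes with $b$, and \eqref{resolutions} gives $b(\mu_i)=a_i^{\pm1}(b(\mu_{i+1}))$. So $b(\mu_3)$, $b(\mu_2)$ and $b(\mu_1)$ lie in $U$. Finally, $b(\mu_i)=\mu_i$ for $i\geq5$. Thus $b\in G$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{vanishing}]
Let $z:\Gamma\to\slV$ be a cocycle. Take the incidence system $\F$ of Lemma~\ref{system} and put $X=X(\F)$. By the definition of $p_\mu$, we have $\tilde\rho(f)p_\mu=p_{f(\mu)}$ for $f\in\Gamma$. By Lemma~\ref{standard},
\[
(1+\ep z(f))\rho(f)(1+\ep X)Ae_i=(1+\ep X)\rho(f)Ae_i\qquad(1\leq i\leq g).
\]
The uniqueness in Lemma~\ref{frame} gives
\[
\rho(f)^{-1}z(f)\rho(f)+X=\rho(f)^{-1}X\rho(f).
\]
Therefore $z(f)=X-\rho(f)X\rho(f)^{-1}$, and $z$ is a coboundary.
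\end{proof}

\begin{thebibliography}{99}

\bibitem{AMPY} T.~Altun\"oz, N.~Monden, M.~Pamuk and O.~Y{\i}ld{\i}z, \emph{Generating the level 2 subgroup by involutions}, preprint.

\bibitem{Birman} J.~S.~Birman, \emph{Mapping class groups and their relationship to braid groups}, Comm. Pure Appl. Math. \textbf{22} (1969).

\bibitem{BC} J.~S.~Birman and D.~R.~J.~Chillingworth, \emph{On the homeotopy group of a non-orientable surface}, Proc. Cambridge Philos. Soc. \textbf{71} (1972).

\bibitem{DM} G.~Daskalopoulos and C.~Mese, \emph{Rigidity of Teichm\"uller space}, Invent. Math. \textbf{224} (2021).

\bibitem{Farb} B.~Farb, \emph{Some problems on mapping class groups and moduli space}, Proc. Sympos. Pure Math. \textbf{74} (2006), arXiv:math/0606432.

\bibitem{FH} J.~Franks and M.~Handel, \emph{Triviality of some representations of $\mathrm{MCG}(S_g)$ in $GL(n,\C)$, $\mathrm{Diff}(S^2)$ and $\mathrm{Homeo}(\mathbb{T}^2)$}, Proc. Amer. Math. Soc. \textbf{141} (2013).

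\bibitem{Ivanov} N.~V.~Ivanov, \emph{Fifteen problems about the mapping class groups}, Proc. Sympos. Pure Math. \textbf{74} (2006), arXiv:math/0608325.

\bibitem{Korkmaz1} M.~Korkmaz, \emph{Mapping class groups of nonorientable surfaces}, Geom. Dedicata \textbf{89} (2002).

\bibitem{Korkmaz2} M.~Korkmaz, \emph{Low-dimensional linear representations of mapping class groups}, J. Topol. \textbf{16} (2023).

\bibitem{Lickorish} W.~B.~R.~Lickorish, \emph{Homeomorphisms of non-orientable two-manifolds}, Proc. Cambridge Philos. Soc. \textbf{59} (1963).

\bibitem{Mochizuki} T.~Mochizuki, \emph{Kobayashi-Hitchin correspondence for tame harmonic bundles and an application}, Ast\'erisque \textbf{309} (2006).

\bibitem{OMeara} O.~T.~O'Meara, \emph{Lectures on linear groups}, CBMS Regional Conf. Ser. in Math. \textbf{22}, Amer. Math. Soc., 1974.

\bibitem{Richardson} R.~W.~Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. \textbf{57} (1988).

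\bibitem{Simpson} C.~T.~Simpson, \emph{Higgs bundles and local systems}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{75} (1992).

\bibitem{Stukow} M.~Stukow, \emph{A finite presentation for the mapping class group of a nonorientable surface with Dehn twists and one crosscap slide as generators}, J. Pure Appl. Algebra \textbf{218} (2014).

\bibitem{Szepietowski1} B.~Szepietowski, \emph{Crosscap slides and the level 2 mapping class group of a nonorientable surface}, Geom. Dedicata \textbf{160} (2012).

\bibitem{Szepietowski2} B.~Szepietowski, \emph{Low-dimensional linear representations of the mapping class group of a nonorientable surface}, Algebr. Geom. Topol. \textbf{14} (2014).

\bibitem{Veliche} R.~Veliche, \emph{Genus 2 mapping class groups are not K\"ahler}, Proc. Amer. Math. Soc. \textbf{135} (2007).

\bibitem{Weil} A.~Weil, \emph{Remarks on the cohomology of groups}, Ann. of Math. (2) \textbf{80} (1964).

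\end{thebibliography}

\end{document}
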